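\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\HS{\mathbb{R}^N_+}
\def\uu{\underline{u}}
\def\DD{\mathcal{D}}
\def\EE{\mathbb{E}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[2]{\medbreak\noindent\textbf{Step #1:} \textit{#2}\smallbreak}

\begin{document}

\title[Optimal exponents in the boundary weak Harnack inequality]{Optimal exponents in the boundary weak Harnack inequality for the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^N$ be a smooth bounded domain, $d$ the distance to its boundary and $u\ge0$ a $p$-superharmonic function. The boundary weak Harnack inequality bounds $\|u/d\|_{L^s}$ and $\|u\|_{L^s}$ by $\inf u/d$. For $p\neq2$ it was known for an unspecified small $s$. We obtain the first optimal exponents. In the plane, for $p\le 2$ close to $2$, the bound on $u/d$ holds if and only if $s<p-\sqrt{p^2-3p+3}$. In every dimension for $p$ close to $2$, and also for $p=N=3$, the bound on $u$ holds if and only if $s<N/\beta$, where $-\beta$ is the homogeneity of the $p$-Martin kernel. For all $p$ and $N$ we find the optimal weighted inequality for large $s$ and an explicit exponent independent of $N$, and we show that the range $s<1$ of the linear theory occurs only for $p=2$. The main tools are a superposition principle for $p$-Martin kernels and a monotonicity formula for planar $p$-harmonic functions.
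\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with the non-negative upper solutions $u\in W^{1,p}_{loc}(\Omega)$ of
\[\label{E}\tag{$E$}
-\Delta_pu+a(z)|u|^{p-2}u=0\quad\textup{in }\Omega,
\]
under the assumption
\[\label{A}\tag{$A$}
\left\{\begin{aligned}
&\Omega\subset\R^N,\ N\ge2,\textup{ is a bounded domain of class }\mathcal C^{1,1},\\
&1<p<\infty,\quad a\in L^\infty(\Omega),\quad a\ge0.
\end{aligned}\right.
\]
Writing $d(z)=d(z,\partial\Omega)$, we ask for which $s>0$ the inequalities
\begin{align}
\Big(\int_\Omega\Big(\frac ud\Big)^s\,dz\Big)^{1/s}&\le C\,\inf_\Omega\frac ud\,,\label{I1}\\
\Big(\int_\Omega u^s\,dz\Big)^{1/s}&\le C\,\inf_\Omega\frac ud\label{I2}
\end{align}
hold with a constant independent of $u$. By truncation they then hold for all non-negative $p$-superharmonic functions. In one direction they express global integrability, and in the other they quantify the Hopf lemma.

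\medbreak
The question goes back to Armitage \cite{Ar}, who proved that positive superharmonic functions belong to $L^s(\Omega)$ for $s<N/(N-1)$; see \cite{Ai} for Lipschitz domains. Lindqvist \cite{Li} obtained global integrability, with a small exponent, for equations of $p$-Laplace type. Inequality \eqref{I1} was introduced, again with a small exponent, by Sirakov \cite{S1} for uniformly elliptic operators. De Coster, Fern\'andez and Jeanjean \cite[Theorem 3.1]{DFJ} proved its local form for \eqref{E}, and used it to derive a priori bounds for indefinite problems with critical growth in the gradient. For $p=2$ the picture was completed in \cite{S2} (see also \cite{RSS}): \eqref{I1} holds exactly for $s<1$ and \eqref{I2} exactly for $s<N/(N-1)$. Thus no upper solution is less integrable than the Poisson kernel. To our knowledge, no optimal exponent is known for any $p\neq2$.

\medbreak
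The analogue of the Poisson kernel is the \emph{$p$-Martin kernel}
\[
K(z)=|z|^{-\beta}\omega(z/|z|),\qquad\beta=\beta(p,N)>0,
\]
which is positive and $p$-harmonic in the half-space $\HS$ and vanishes on $\partial\HS\setminus\{0\}$. It exists, and it is unique up to a factor \cite{PV}. One has $\beta(2,N)=N-1$ and $\beta(N,N)=1$. The kernel shows that \eqref{I1} requires $s<N/(\beta+1)$ and that \eqref{I2} requires $s<N/\beta$. The difficulty is to decide, without a representation formula, whether many singularities can be worse than a single one. We shall see that both answers occur.

\medbreak
Our first result concerns the exponent in the inequality of \cite{DFJ} in the plane.

\begin{theorem}\label{T1}
Assume \eqref{A} with $N=2$ and $1<p\le2$, and set
\[
s_p=p-\sqrt{p^2-3p+3}.
\]
Then \eqref{I1} holds for $s<p-1$ and fails for $s\ge s_p$. Moreover, there exists $p_0<2$ such that, for $p\in(p_0,2]$, \eqref{I1} holds if and only if $s<s_p$.
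\end{theorem}

Let us say that $\Omega$ has a \emph{flat face} if, after a rigid motion, $B_\varrho(0)\cap\HS\subset\Omega\subset\HS$ for some $\varrho>0$.

\begin{theorem}\label{T2}
Assume \eqref{A}.
\begin{itemize}
\item[1)] Inequality \eqref{I1} holds for $s<\frac{p-1}{3-p}$ if $p\le2$, and for $s<\frac{p-1}{2p-3}$ if $p\ge2$.
\item[2)] If $p\neq2$ and $\Omega$ has a flat face, then \eqref{I1} fails for some $s<1$.
\end{itemize}
\end{theorem}

For large exponents a single singularity is the worst case, whatever $p$ and $N$. We set
\[
\uu(z)=\inf_{B_{d(z)/2}(z)}u,\qquad\bar s=\frac{N(p-1)}{N-p}\ \textup{ if }p<N,\qquad\bar s=+\infty\ \textup{ if }p\ge N.
\]

\begin{theorem}\label{T3}
Assume \eqref{A}. There exists $s_0=s_0(p,N)<\infty$, with $s_0(p,N)\to1$ as $p\to2$ and $s_0(N,N)=2N-3$, such that, for every $s\ge s_0$, the inequality
\begin{equation}\label{I3}
\|d^\lambda\,\uu\|_{L^s(\Omega)}\le C\,\inf_\Omega\frac ud
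\end{equation}
holds if and only if $\lambda>\beta-N/s$. One can replace $\uu$ by $u$ if $s<\bar s$, or if $u$ solves \eqref{E}.
\end{theorem}

This leads to the nonlinear form of the theorems of Armitage and Sirakov.

\begin{theorem}\label{T4}
Assume \eqref{A}.
\begin{itemize}
\item[1)] There exists $\delta_N>0$ such that, if $|p-2|<\delta_N$ or if $p=N=3$, then \eqref{I2} holds if and only if $s<N/\beta$.
\item[2)] If $2\le p<5/2$, then \eqref{I2} holds for $s=p-1$, and no larger exponent is valid in all dimensions.
\item[3)] If $p=N\ge5$ and $\Omega$ has a flat face, then \eqref{I2} fails for some $s<N/\beta$.
\end{itemize}
\end{theorem}

\begin{remark}\mbox{}
\begin{itemize}
\item[(a)] For $p=2$, Theorem \ref{T2}, 1) gives back the optimal range of \cite{S2}. For $p<2$, its exponent is at least one third of $s_p$.
\item[(b)] These results do not settle the whole range of $p$. We have not computed $p_0$ and $\delta_N$, and we do not know whether one can take $p_0=1$. The exact exponent in \eqref{I1} also remains open for $p>2$, and for $p<2$ when $N\ge3$. However, Theorem \ref{T2}, 2) and Theorem \ref{T4}, 3) show that neither the formula $s_p$ nor the formula $N/\beta$ is valid for all $p$.
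\end{itemize}
\end{remark}

We now indicate how the proofs go. A blow-up argument reduces everything to the growth of integral means in a half-space. Theorem \ref{T3} then follows from a superposition principle: for $s\ge s_0$, an $\ell^s$-sum of translates of $K$ is $p$-subharmonic. This should be compared with the discovery of Crandall and Zhang \cite{CZ} (see also \cite{Br}) that sums of fundamental solutions are $p$-superharmonic for $p>2$. The conclusion resembles the theorem of Carleson and Makarov \cite{CM} on integral means of conformal maps. Superposition is not available for $s<1$. There we construct vector fields, depending on the solution, whose divergence has a sign. For Theorem \ref{T2}, 1) this amounts to testing the equation with powers of $u$ and $d$, as in \cite{S2}, but no iteration is needed. For Theorem \ref{T1} the divergence must vanish identically on $K$, and the field involves second derivatives. Finally, the counterexample for $p>2$ iterates a lemma of Wolff \cite{Wo}, in the spirit of \cite{Wo,LMW}.

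\medbreak
Section \ref{S2} contains the reduction to the half-space. The superposition principle and Theorem \ref{T3} are proved in Section \ref{S3}, and the planar monotonicity formula in Section \ref{S4}. The remaining theorems are proved in Section \ref{S5}.

\bigbreak
\noindent\textbf{Notation.}
\begin{enumerate}{\small
\item[1)] We set $q=p-1$. Points of $\HS$ are written $z=(x,t)$ with $x\in\R^{N-1}$ and $t>0$, and $e=(0,1)$. In $\HS$, $\uu$ is defined with $d=t$.
\item[2)] Upper solutions are non-negative, and we use their lower semicontinuous regularizations.
\item[3)] The positive constants $c$, $C$ never depend on the upper solution considered.}
\end{enumerate}

\section{Preliminary results}\label{S2}

We use freely the comparison principle, the Harnack inequality \cite{HKM} and the interior $\mathcal C^{1,\alpha}$ estimates. The weak Harnack inequality (\cite{Tr}, \cite[Theorem 3.13]{MZ}) states that, for $0<s<\bar s$, every upper solution of \eqref{E} satisfies
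\begin{equation}\label{WH}
\int_{B_{3d(z)/4}(z)}u^s\le C\,d(z)^N\,\uu(z)^s .
\end{equation}
For solutions this holds for all $s>0$. It also holds in $\HS$ when $a=0$. In particular,
\begin{equation}\label{chain}
\uu(z')\le C\,\uu(z)\quad\textup{if }|z-z'|\le d(z)/8,
\end{equation}
so the values of $\uu$ can be compared along Harnack chains. By \eqref{WH} and a Whitney covering, for every $\mu\in\R$,
\begin{equation}\label{repl}
\int_\Omega u^sd^\mu\le C\int_\Omega\uu^sd^\mu\quad\textup{if }s<\bar s\textup{ or if }u\textup{ is a solution}.
\end{equation}
Fix $z_*\in\Omega$. By \eqref{chain}, $u\ge c\,\uu(z_*)$ on any given compact set. The barrier of the Hopf lemma \cite{Va}, placed in interior tangent balls of a fixed radius, then gives
\begin{equation}\label{hopf}
\uu(z_*)\le C\inf_\Omega u/d .
\end{equation}

\begin{lemma}\label{nec}
Assume \eqref{A} and $s(\beta-\lambda)\ge N$. There exists a positive $p$-harmonic function $u$ in $\Omega$ such that $d^\lambda\uu\notin L^s(\Omega)$.
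\end{lemma}

\begin{proof}
Using a supporting hyperplane, we may assume that $0\in\partial\Omega$ and $\Omega\subset\HS$. Take $u=K$. In a truncated cone with vertex $0$ and axis $e$ we have $d^\lambda\uu\ge c|z|^{\lambda-\beta}$.
\end{proof}

Since $a\ge0$, positive $p$-harmonic functions are upper solutions of \eqref{E}. Hence Lemma \ref{nec} gives the necessary conditions stated in the introduction.

\begin{definition}
Let $s>0$ and $b\in\R$. We say that $(M_{s,b})$ holds if there exists $C$ such that every upper solution of $-\Delta_pu=0$ in $\HS$ satisfies
\[
\int_{|x|<1}\uu(x,\delta)^s\,dx\le C\,\delta^{-b}\,\uu(e)^s,\qquad\forall\ \delta\in(0,1).
\]
\end{definition}

\begin{lemma}\label{transfer}
Assume \eqref{A} and $(M_{s,b})$. Then, for every $b'>b$, the upper solutions of \eqref{E} satisfy
\[
\int_\Omega\uu^s\,d^{\,b'-1}\le C\Big(\inf_\Omega\frac ud\Big)^s .
\]
\end{lemma}

\begin{proof}
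We denote by $\nu_y$ the inner normal at $y\in\partial\Omega$.

\step{1}{There exists $C_1$ with the following property. For each $\delta\in(0,1/4)$ there is $\varrho_\delta>0$ such that, for all $u$, all $y\in\partial\Omega$ and all $\varrho\le\varrho_\delta$,}
\[
\int_{B_\varrho(y)\cap\{\delta\varrho<d<2\delta\varrho\}}\uu^s\le C_1\,\delta^{1-b}\varrho^N\,\uu(y+\varrho\nu_y)^s .
\]

Suppose that this fails, for some $\delta$, along a sequence $\varrho_n\to0$. After a rigid motion and a dilation we have domains converging to $\HS$, with $d_n\to t$ locally uniformly, and upper solutions $u_n$ with $\uu_n(e)=1$. By \eqref{chain}, $\uu_n\le M$ on $B_1(0)\cap\{\delta<d_n<2\delta\}$, for some $M=M(\delta)$.

The functions $v_n=\min(u_n,M)$ satisfy $-\Delta_pv_n\ge-\|a\|_\infty\varrho_n^pM^{q}$. So they are bounded in $W^{1,p}_{loc}$ and the $\Delta_pv_n$ are locally bounded measures. By \cite{BM}, a subsequence converges a.e., together with its gradients, to an upper solution $v$ of $-\Delta_pv=0$ in $\HS$. We have $\limsup\underline v_n\le\underline v$ pointwise, and \eqref{WH} gives $\underline v(e)\le C$. By Fatou's lemma and $(M_{s,b})$,
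\[
\limsup_n\int_{B_1(0)\cap\{\delta<d_n<2\delta\}}\uu_n^s\le\int_\delta^{2\delta}\!\!\int_{|x|<1}\underline v^s\,dx\,dt\le C\delta^{1-b},
\]
with $C$ independent of $\delta$. This is a contradiction if $C_1>C$.

\step{2}{Conclusion.}
Let $I(\varrho)=\varrho^{-1}\int_{\{\varrho<d<2\varrho\}}\uu^s$. We sum Step 1 over a maximal $\varrho/2$-separated subset of $\partial\Omega$ and use \eqref{chain}. This gives $I(\delta\varrho)\le C_2\delta^{-b}I(\varrho)$ for small $\varrho$, with $C_2$ independent of $\delta$. Fix $b''\in(b,b')$, and then $\delta$ such that $C_2\delta^{-b}\le\delta^{-b''}$. Iterating, we find $I(\varrho)\le C\varrho^{-b''}\uu(z_*)^s$ for all $\varrho$. A dyadic summation and \eqref{hopf} end the proof.
\end{proof}

\begin{lemma}\label{crit}
Let $s,b,c>0$. Assume that, for every non-constant positive $p$-harmonic function $v$ in $\HS$, there is a continuous vector field $J$ such that, with $\psi=v^st^b$,
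\begin{equation}\label{divc}
t\,\dv(\psi J)\le-c\,(1+|J|^2)\,\psi
\end{equation}
in the sense of distributions. If $N=2$, we allow a closed discrete subset of $\R^2_+$ to be removed. Then $(M_{s,b})$ holds.
\end{lemma}

\begin{proof}
We first consider solutions.

\step{1}{If $v$ is bounded, then $\int_{\{|x|<1,\ t<1\}}v^st^{b-1}\le Cv(e)^s$.}
Testing \eqref{divc} with $\chi^2/t$ and using Young's inequality, we get
\[
\int\chi^2\,\frac\psi t\le\frac1{c^2}\int t\,\psi\,|\nabla\chi|^2
\]
for Lipschitz $\chi$ with compact support away from the removed set. Points of the plane have zero $2$-capacity, and $\psi\le t^b\sup v^s$. So the inequality extends by approximation to $\chi=(2-t)^+\exp(-|x|)$. For $t<1$ we have $|\nabla\chi|\le2\chi$, hence the part $t<t_0$ of the right-hand side is absorbed if $t_0=t_0(c)$ is small. For $t_0<t<2$ the Harnack inequality gives $v\le C(1+|x|)^Cv(e)$, and Step 1 follows.

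\step{2}{Conclusion.}
Let $u\not\equiv0$ be an upper solution and $\delta\in(0,1)$. By \eqref{chain} there is a continuous $g$ with compact support such that $0\le g\le\uu(\cdot,\delta)$, and $g\ge c\,\uu(\cdot,\delta)$ for $|x|\le2$. Solve the Dirichlet problem in large half-balls of $\{t>\delta\}$, with data $g$ on the flat part and $0$ on the sphere, and let $w$ be the increasing limit of these solutions. Then $w$ is bounded, non-constant and $p$-harmonic, and $0<w\le u$.

Comparison with a rescaled fixed solution gives $w(x,t)\ge c\,\uu(x,\delta)$ for $|x|<1$ and $\delta<t<2\delta$. Also $w((1+\delta)e)\le C\uu(4e)\le C\uu(e)$. It remains to apply Step 1 to $v=w(\cdot+\delta e)$.
\end{proof}

\section{A superposition principle}\label{S3}

By uniqueness, $K$ depends only on $|x|$ and $t$. By homogeneity and the Hopf lemma, its odd extension is a $p$-harmonic function in $\R^N\setminus\{0\}$ without critical points. Hence it is smooth, and $K/t$ is smooth, positive and even in $t$. We set
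\[
\xi=(\xi',\xi_N)=t\nabla\log K,\qquad n=\xi/|\xi|,\qquad W=t^2D^2\log K .
\]
These are functions of $X=x/t\in\R^{N-1}$, and the equation reads
\begin{equation}\label{eqK}
\tr W+(p-2)\,Wn\cdot n+q|\xi|^2=0 .
\end{equation}
The point of the next lemma is that the Hessian is a smooth function of the gradient.

\begin{lemma}\label{embed}
There exists a matrix-valued $\widetilde W\in\mathcal C^2_c(\R^N\setminus\{0\})$ such that $W=\widetilde W(\xi)$. For $p$ close to $2$, its support and its $\mathcal C^2$ norm can be controlled independently of $p$. Moreover $\beta\to N-1$ as $p\to2$.
\end{lemma}

\begin{proof}
Let $\mathbb S$ be the sphere $\R^{N-1}\cup\{\infty\}$, with the chart $V=X/|X|^2$ at infinity.

\step{1}{$\xi$ and $W$ are smooth on $\mathbb S$.}
Near $V=0$ we have $\log K=\log t-(\beta+1)\log|x|+f(|V|)$, with $f$ smooth and even. Since
\[
t\partial_tV=V,\qquad t\partial_{x_i}V_j=|V|^2\delta_{ij}-2V_iV_j,\qquad t\partial_{x_i}\log|x|=V_i,
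\]
both $\xi$ and $W_{ij}=t\partial_i\xi_j-\delta_{iN}\xi_j$ are smooth in $V$, and $\xi=(-(\beta+1)V,1)+O(|V|^2)$.

\step{2}{$\xi$ is an embedding of $\mathbb S$ into $\R^N\setminus\{0\}$.}
Let $\varrho=|x|$. On the axis the equation gives $(N-1)K_{\varrho\varrho}=-qK_{tt}<0$, so $\xi$ is an immersion at $X=0$. It is one at $\infty$ by Step 1. At a point where $\varrho>0$ and $K_\varrho=0$, the equation and the homogeneity give
\[
K_{\varrho\varrho}+qK_{tt}=0,\qquad\varrho K_{\varrho\varrho}+tK_{\varrho t}=0,\qquad\varrho K_{\varrho t}+tK_{tt}=\beta(\beta+1)K/t,
\]
whence $K_{\varrho\varrho}<0$. So $K_\varrho$ has no first zero in $\varrho>0$, and $\xi'$ is a negative multiple of $X$ for $X\ne0,\infty$. Euler's relation $\xi'\cdot X+\xi_N=-\beta$ then provides the smooth left inverse $X=-(\beta+\xi_N)\xi'/|\xi'|^2$. As $\xi(0)=-\beta e$ and $\xi(\infty)=e$, Step 2 follows.

\step{3}{Conclusion.}
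We obtain $\widetilde W$ by extending $W\circ\xi^{-1}$ to a tubular neighborhood of $\xi(\mathbb S)$ and cutting off. Now let $p\to2$ and normalize $\max\omega=1$. The Harnack inequality bounds $2^\beta=K(e)/K(2e)$. Along a subsequence, the odd extensions converge in $\mathcal C^1_{loc}(\R^N\setminus\{0\})$ to an odd harmonic function, positive in $\HS$ and homogeneous of non-positive degree. This limit is the Poisson kernel. It has no critical point, so the convergence holds in every $\mathcal C^k_{loc}$ by the Schauder estimates. Thus $\xi$ and $W$ converge in every $\mathcal C^k(\mathbb S)$, and the extension can be made uniformly.
\end{proof}

\begin{theorem}[\textbf{Superposition principle}]\label{super}
There exists $s_0\ge N/(\beta+1)$, with $s_0\to1$ as $p\to2$ and $s_0=2N-3$ if $p=N$, such that, for all $s\ge s_0$, every finite sum
\[
U(z)=\Big(\sum_ja_jK(z-y_j)^s\Big)^{1/s},\qquad a_j>0,\quad y_j\in\partial\HS,
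\]
is $p$-subharmonic in $\HS$. If $p\ge2$, the same is true for $s=q$ with $K$ replaced by $t|z|^{-\mu}$, where $q\mu=N+3q-3$.
\end{theorem}

\begin{proof}
By \cite{JLM} it suffices to check that $\Delta_pU\ge0$ at the points $z$ where $\nabla U\neq0$. Let $\EE$ be the average of quantities evaluated at $z-y_j$, with weights $a_jK(z-y_j)^s/U(z)^s$. Let $\bar\xi=\EE\xi$ and let $\Sigma$ be the covariance matrix of $\xi$. Then
\[
t\nabla\log U=\bar\xi,\qquad t^2D^2\log U=\EE W+s\Sigma .
\]
Set $\nu=\bar\xi/|\bar\xi|$, $\Sigma_\parallel=\Sigma\nu\cdot\nu$ and $\Sigma_\perp=\tr\Sigma-\Sigma_\parallel$. Since $|\bar\xi|^2=\EE|\xi|^2-\tr\Sigma$,
\begin{equation}\label{LU}
\frac{t^2\Delta_pU}{U|\nabla U|^{p-2}}=\EE\big[\tr W+(p-2)W\nu\cdot\nu+q|\xi|^2\big]+(s-q)\Sigma_\perp+q(s-1)\Sigma_\parallel .
\end{equation}
By \eqref{eqK}, the first term equals $(p-2)\,\EE[W\nu\cdot\nu-Wn\cdot n]$.

Let $F(\zeta)=\widetilde W(\zeta)\zeta\cdot\zeta/|\zeta|^2$. Taylor's formula at $\bar\xi$ gives
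\[
\EE W=\widetilde W(\bar\xi)+O(\tr\Sigma),\qquad\EE[Wn\cdot n]=F(\bar\xi)+O(\tr\Sigma).
\]
As $F(\bar\xi)=\widetilde W(\bar\xi)\nu\cdot\nu$, the first term of \eqref{LU} is at least $-C_0|p-2|\tr\Sigma$, where $C_0$ stays bounded as $p\to2$. We can therefore take
\[
s_0=\max\big\{q+C_0|p-2|,\ 1+C_0|p-2|/q,\ N/(\beta+1)\big\}.
\]

If $p=N$, then $K=t/|z|^2$, $|\xi|=1$ and $W=(\xi_N-1)I+\xi\otimes\xi-e\otimes\xi-\xi\otimes e$. Hence
\[
\EE[W\nu\cdot\nu-Wn\cdot n]=\EE\big[(\xi\cdot\nu)^2-1+2\xi_N-2\nu_N\,\xi\cdot\nu\big]=-\Sigma_\perp,
\]
and \eqref{LU} is non-negative for $s\ge2N-3$.

Finally, \eqref{LU} is valid for any kernel. For $t|z|^{-\mu}$, with $\vartheta=t^2/|z|^2$, we have
\[
\tr W=-1-\mu(N-2)\vartheta,\qquad|\xi|^2=1+\mu(\mu-2)\vartheta,\qquad W\nu\cdot\nu\ge-1-\mu\vartheta .
\]
If $p\ge2$ and $s=q$, then \eqref{LU} is at least $\mu(q\mu-N-3q+3)\EE\vartheta=0$.
\end{proof}

\begin{lemma}\label{means}
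Property $(M_{s,b})$ holds for $s\ge s_0$ and $b=s\beta-N+1$. If $p\ge2$, it also holds for $s=q$ and $b=2(p-2)$.
\end{lemma}

\begin{proof}
Let $\{x_j\}$ be a maximal $\delta$-separated subset of $\{|x|<1\}$. Set $z_j=(x_j,\delta)$, $m_j=\uu(z_j)^s$ and
\[
T_i=\sum_{j\neq i}m_j\Big(\frac\delta{|x_i-x_j|}\Big)^{s(\beta+1)} .
\]
Since $s(\beta+1)>N-1$, we have $\sum T_i\le C_1\sum m_j$. So the set $G=\{i:T_i\le2C_1m_i\}$ satisfies $\sum_Gm_i\ge\frac12\sum m_j$. By Theorem \ref{super},
\[
U(z)=\delta^\beta\Big(\sum_{j\in G}m_jK(z-z_j)^s\Big)^{1/s}
\]
is $p$-subharmonic in $\{t>\delta\}$. It vanishes at infinity, and on $\{t=\delta\}$ away from the poles. As $K$ is comparable to $t|z|^{-\beta-1}$, on the half-sphere $|z-z_i|=\delta/4$ with $i\in G$ we have
\[
U^s\le C(m_i+T_i)\le Cm_i\le Cu^s .
\]
By comparison, $U\le Cu$ outside the corresponding half-balls. On $B_2(4e)$ this gives
\[
\delta^{s\beta}\sum m_j\le C\uu(4e)^s\le C\uu(e)^s .
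\]
By \eqref{chain}, $\int_{|x|<1}\uu(x,\delta)^sdx\le C\delta^{N-1}\sum m_j$, and the first claim follows. The same proof applies to the kernel $t|z|^{-\mu}$, with $\mu-1$ in place of $\beta$. It gives $b=q(\mu-1)-N+1=2(p-2)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
If $\lambda>\beta-N/s$, we combine Lemma \ref{means} with Lemma \ref{transfer} for $b'=s\lambda+1$. The converse is Lemma \ref{nec}, and the last assertion is \eqref{repl}.
\end{proof}

\section{A monotonicity formula in the plane}\label{S4}

In this section $N=2$. We define $\kappa\in(-\frac12,1)$ and $s$ by
\begin{equation}\label{kappa}
q=\frac{1-\kappa^2}{1+2\kappa},\qquad s=1-\kappa=p-\sqrt{p^2-3p+3}.
\end{equation}
Thus $\kappa$ has the sign of $2-p$. Let $v$ be a non-constant positive $p$-harmonic function in $\R^2_+$. Its critical points are isolated and it is real analytic elsewhere \cite{Ma}. Away from the critical points we write
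\[
\nabla v=\rho\,n,\qquad n=(\gamma,\sigma)=(\cos\theta,\sin\theta),\qquad\tau=(-\sigma,\gamma),
\]
with $\rho>0$, so that $e=\sigma n+\gamma\tau$. We also set
\[
r=t\rho/v,\qquad B=1-\kappa\sigma,\qquad Z=B-sr .
\]
The planar kernel is classical \cite{Aro}. We need it in the following form.

\begin{lemma}\label{K2}
We have $\beta(p,2)=(1+\kappa)/(1-\kappa)$. For $v=K$, the vector $n$ takes every direction except $e$, and $Z\equiv0$.
\end{lemma}

\begin{proof}
For $\rho>0$ and $|\phi|<\pi/2$, let $n=-(\sin2\phi,\cos2\phi)$ and
\[
z=-\rho^{-s/2}\big[(1+\kappa)\cos\phi\ n+\sin\phi\ \tau\big],\qquad K=s\,\rho^{(1+\kappa)/2}\cos\phi .
\]
The derivative of the bracket is $s\sin\phi\ n-(1+2\kappa)\cos\phi\ \tau$, which is never parallel to it, and $t=\rho^{-s/2}B\cos\phi$. Hence $(\rho,\phi)\mapsto z$ is a diffeomorphism onto $\R^2_+$. Using \eqref{kappa} we find
\[
\rho\,n\cdot dz=dK,\qquad\rho^q\,\tau\cdot dz=d\big((1+2\kappa)\rho^{q-s/2}\sin\phi\big).
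\]
So $\nabla K=\rho n$ and $\Delta_pK=0$. The function $K$ is positive, vanishes on the boundary away from $0$, and has homogeneity $-(1+\kappa)/s$. Finally $st\rho/K=B$.
\end{proof}

The next proof is a tangency argument of a type which is classical for equations in two variables.

\begin{lemma}\label{grad}
For every $v$ we have $Z\ge0$.
\end{lemma}

\begin{proof}
Assume $Z(z_0)<0$. If $n\equiv e$ near $z_0$, then $v=c_1t-c_2$ with $c_2>0$ near $z_0$, hence everywhere by analyticity. This contradicts $v>0$. So we may suppose $n(z_0)\neq e$.

By Lemma \ref{K2} there is a function $k=mK(\cdot-z_1)$, $z_1=(x_1,t_1)$, with the same value and gradient as $v$ at $z_0$. Moreover $t_0-t_1=Bv/(s\rho)<t_0$, so that $t_1>0$. Let $w=k-v$ in $\{t>t_1\}$.

We claim that $\{w>0\}$ is connected. We have $w<0$ on $\{t=t_1\}\setminus\{z_1\}$ and $\limsup w\le0$ at infinity. By comparison, every component of $\{w>0\}$ accumulates at $z_1$. Near $z_1$, the derivative of $w$ along rays from $z_1$ is at most $-\beta k/|z-z_1|+C$, which is negative wherever $w\ge0$. So, in a small half-disc, $\{w>0\}$ meets each ray in a non-empty initial segment. Such an open set is connected, and the claim follows.

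Near $z_0$, $w$ is a non-zero analytic solution of a linear elliptic equation, and it vanishes at $z_0$ with its gradient. After a linear change of variables, its first Taylor term is a harmonic polynomial of degree at least $2$. Hence there are four segments issuing from $z_0$ on which $w$ has alternating signs. Joining the two positive ones in $\{w>0\}$, we obtain a Jordan curve on which $w\ge0$ and which encloses points where $w<0$. This contradicts the comparison principle.
\end{proof}

Let $D=t\nabla$, $P=D_n\log\rho$ and $Q=D_\tau\log\rho$. The equations $\operatorname{curl}(\rho n)=0$ and $\dv(\rho^qn)=0$, and the definition of $r$, give
\begin{equation}\label{rules}
D_n\theta=Q,\qquad D_\tau\theta=-qP,\qquad D_nr=r(P+\sigma-r),\qquad D_\tau r=r(Q+\gamma).
\end{equation}
Therefore
\begin{equation}\label{DZ}
D_nZ=-sr(P+\sigma-r)-\kappa\gamma Q,\qquad D_\tau Z=-sr(Q+\gamma)+\kappa q\gamma P .
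\end{equation}
For a vector field $J$ we define
\[
\DD J=\frac{t\,\dv(v^st^\kappa J)}{v^st^\kappa}=t\,\dv J+(sr\,n+\kappa e)\cdot J,
\]
so that $\DD(fJ)=f\DD J+Df\cdot J$. Let $Y=qP\,n+Q\,\tau$. Since $Y/t$ is the rotated gradient of $\theta$, it is divergence free and orthogonal to $\nabla\theta$. Hence
\begin{equation}\label{basic}
\begin{gathered}
\DD n=1-Z-qP,\qquad\DD e=sr\sigma+\kappa,\\
\DD\big(f(\theta)Y\big)=f(\theta)\big[qP(1+\sigma-Z)+(1+\kappa)\gamma Q\big].
\end{gathered}
\end{equation}

\begin{lemma}\label{ident}
Let $E=1+\kappa-\kappa^2-\kappa^2\sigma$, $S=e+(s-\kappa\sigma)n=s(1+\sigma)n+\gamma\tau$ and
\[
J_1=(sr+\kappa+\kappa Z)\,n-e+\frac{\kappa^2}{1+\kappa}\,Y,\qquad J_2=\frac{E}{1+\kappa}\,Y+ZS .
\]
Then
\begin{align*}
\DD J_1&=-\kappa Z\,(2qP+Z),\\
\DD J_2&=Z\big[qP\big(2\kappa-1+(1+2\kappa)\sigma\big)+s\gamma Q+\kappa(1+\sigma)Z\big].
\end{align*}
\end{lemma}

\begin{proof}
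We use \eqref{rules}--\eqref{basic} and $sr=B-Z$. Set $q_0=q/(1+\kappa)=s/(1+2\kappa)$.

The factor of $n$ in $J_1$ is $f=s^2r+2\kappa-\kappa^2\sigma=B+\kappa-sZ$. In $\DD J_1$ the terms in $Q$ cancel. The coefficient of $q_0P$ is
\[
(1+2\kappa)(B-Z)-(1+\kappa)(B+\kappa-sZ)+\kappa^2(1+\sigma-Z)=-2\kappa(1+\kappa)Z .
\]
The remaining terms are
\[
s^2r(\sigma-r)+f(1-Z)-sr\sigma-\kappa=(f-sr)(1-Z)-\kappa=-\kappa Z^2 .
\]

In $\DD J_2$, the coefficient of $\gamma Q$ is $E-\kappa s(1+\sigma)-sr-\kappa Z=sZ$. The coefficient of $q_0P$ is
\begin{multline*}
E(1+\sigma-Z)-(1+2\kappa)(1+\sigma)(B-Z)+\kappa(1+\kappa)\gamma^2-(1+\kappa)(s-\kappa\sigma)Z\\
=(1+\kappa)\big(2\kappa-1+(1+2\kappa)\sigma\big)Z .
\end{multline*}
Since $s(1+\sigma)(\sigma-r)+\gamma^2=(1+\sigma)Z$, the remaining terms are
\[
-sr(1+\sigma)Z+Z\big[sr\sigma+\kappa+(s-\kappa\sigma)(1-Z)\big]=\kappa(1+\sigma)Z^2 .\qedhere
\]
\end{proof}

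For $v=K$ we have $Z\equiv0$. Then \eqref{DZ} is a linear system for $(P,Q)$ with determinant $B^2+q\kappa^2\gamma^2>0$. Its solution is $Y=\Lambda V$, where
\[
V=(1+\kappa)(1-\sigma)\,n-\gamma\,\tau=(B+\kappa)n-e,\qquad\Lambda=\frac{B}{1+\kappa+\kappa^2-\kappa(2+\kappa)\sigma}.
\]
For a general $v$, we measure the deviation from the kernel by
\[
y=Z/B\in[0,1],\qquad H=H_1n+H_2\tau=Y-\Lambda V .
\]
With $g=(E-\kappa)/(1+\kappa)$ and $R=g\Lambda V+BS-(1+B)n$, we define
\begin{equation}\label{defJ}
J=J_1-\kappa J_2+\kappa\,y\,gH+\kappa\,y^2R .
\end{equation}
The last two terms are chosen so that $J=-e$ when $r=0$, that is, when $y=1$.

\begin{theorem}[\textbf{Monotonicity formula}]\label{mono}
There exists $\kappa_0>0$ such that, for $0<\kappa<\kappa_0$ and every $v$,
\[
\DD J\le-\frac\kappa2\,\big(y^2+r|H|^2\big)\quad\textup{on }\{\nabla v\neq0\}.
\]
\end{theorem}

\begin{proof}
By \eqref{rules} and \eqref{basic}, all the expressions below are polynomials in $(H_1,H_2)$. Their coefficients are smooth functions of $(r,\theta,\kappa)$, which we treat as independent variables. By Lemma \ref{grad} we need only consider the compact set $0\le y\le1$, $0\le\kappa\le1/2$. We call \emph{linear form} a combination of $y$, $H_1$, $H_2$ with such coefficients.

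\step{1}{We have $\DD J\le-\kappa\,\mathcal Q$, where $\mathcal Q=a_0y^2+y\,a_1\cdot H+a_2H\cdot H$ has smooth coefficients.}
By Lemma \ref{ident},
\[
\DD(J_1-\kappa J_2)=-\kappa Z\big[(1+2\kappa)(1+\sigma)qP+s\gamma Q+(1+\kappa+\kappa\sigma)Z\big].
\]
Substituting $Y=\Lambda V+H$, we obtain
\begin{equation}\label{DJ}
\DD J=-2\kappa^2(2+\kappa)\Lambda\gamma^2Z-\kappa\,\mathcal Q,
\end{equation}
where
\[
\mathcal Q=Z\big[(1+2\kappa)(1+\sigma)H_1+s\gamma H_2+(1+\kappa+\kappa\sigma)Z\big]-\DD(y\,gH)-\DD(y^2R).
\]
The first term in \eqref{DJ} is non-positive by Lemma \ref{grad}. The components of $Dy$, and $\DD(gH)$, have degree one in $H$. They vanish for $y=0$ and $H=0$. Indeed, for $v=K$ we have $y\equiv0$ and $H\equiv0$, and all directions but one occur. So they are linear forms, and $\mathcal Q$ has the stated structure.

\step{2}{The coefficients $a_1$ and $a_2$ vanish for $r=0$.}
Since $J=-e$ for $r=0$, we can write $J=-e+r(A+\alpha Y)$ with $A$ and $\alpha$ smooth in $(r,\theta,\kappa)$. By \eqref{rules}, $Dr$ contains the factor $r$. Hence so does every term of $\DD J$ which involves $H$. By \eqref{DJ} this proves Step 2 for $\kappa>0$, and the case $\kappa=0$ follows by continuity.

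\step{3}{Conclusion.}
By Step 2, $\mathcal Q$ is a quadratic form in $(y,\sqrt r\,H)$ whose coefficients are continuous on our compact set. It therefore suffices to show that $\mathcal Q=y^2+r|H|^2$ for $\kappa=0$. In that case
\[
g=\Lambda=1,\quad V=n-e,\quad R=0,\quad y=Z=1-r,\quad H_1=P-1+\sigma,\quad H_2=Q+\gamma .
\]
From \eqref{rules} and \eqref{basic} we get $Dy=-r(H+yn)$ and $\DD H=(1+r+\sigma)H_1+\gamma H_2$. Thus
\[
\DD(yH)=-r|H|^2+y\big[(1+\sigma)H_1+\gamma H_2\big],
\]
which gives $\mathcal Q=y^2+r|H|^2$.
\end{proof}

\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T4}}\label{S5}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}, 1)}]
Let $v$ be positive and $p$-harmonic in $\HS$. Write $t\nabla v/v=rn$ with $r\ge0$ and $|n|=1$, and $\sigma=n\cdot e$. By the Harnack inequality and the gradient estimate, $r\le r_0$ for some $r_0=r_0(p,N)$. For $J=r^qn-(1+\eta)e$ and $\psi=v^st^b$, the equation gives
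\begin{equation}\label{first}
\psi^{-1}t\,\dv(\psi J)=r^q\big[(s-q)r+(b+q)\sigma\big]-(1+\eta)(sr\sigma+b).
\end{equation}
Let $s<\min(1,q)$. For $b=1-s$ and $\eta=0$, the right-hand side is
\[
G(r,\sigma)=\sigma\big[(1+q-s)r^q-sr\big]-(q-s)r^{q+1}-(1-s).
\]
By the weighted arithmetic-geometric mean inequality, $G(r,1)\le0$, with equality only for $r=1$. Suppose that
\begin{equation}\label{cond}
sr<(q-s)r^{q+1}+(1+q-s)r^q+1-s\qquad\textup{for }0\le r\le r_0,
\end{equation}
that is, $G(r,-1)<0$. Then $G<0$ on $[0,r_0]\times[-1,1]$ except at $(1,1)$, where $sr\sigma+b=1$. By compactness, \eqref{first} is bounded above by a negative constant for a small $\eta>0$, and this persists for some $b\in(0,1-s)$. As $J$ is bounded, Lemma \ref{crit} gives $(M_{s,b})$. Lemma \ref{transfer} with $b'=1-s$ and \eqref{repl} then give \eqref{I1}.

It remains to check \eqref{cond}. If $q\le1$, it follows from $r\le(1-q)r^{q+1}+qr^q$ when $s<q/(2-q)$. If $q\ge1$, it follows from $r\le r^q/q+1-1/q$ when $s<q/(2q-1)$.
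\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
By Lemma \ref{K2}, $s_p=2/(\beta+1)$. So the failure for $s\ge s_p$ is Lemma \ref{nec} with $\lambda=-1$.

\medbreak\noindent\textbf{Part 1:} \textit{$s<p-1$.}\smallbreak
By Lemma \ref{grad} we can take $r_0=\beta$ in the previous proof, and $q\beta=(1+\kappa)^2/(1+2\kappa)\le2-q$. For $r\le1$ we have $sr\le r^q$. For $1\le r\le\beta$ we have $sr<2-q<r^q+1-s$. Hence \eqref{cond} holds.

\medbreak\noindent\textbf{Part 2:} \textit{$p<2$ close to $2$.}\smallbreak
Let $s=s_p$, let $J$ be given by \eqref{defJ}, and set $\Xi=(y^2+r|H|^2)^{1/2}$. The coefficient of $H$ in $J$ is $-\kappa g(1-y)=O(r)$. Hence
\[
J=(1-\kappa g\Lambda)V+O(\Xi),\qquad V\cdot e=-B(1-\sigma).
\]
For small $\kappa$ this gives $J\cdot e\le-\frac12(1-\sigma)+C\Xi$. Moreover
\[
sr\sigma+\kappa=\sigma+\kappa\gamma^2-\sigma Z\ge\sigma-C\Xi .
\]
For $\eps>0$ let $\psi=v^st^{\kappa+\eps}$ and $J_\eps=J-\frac\eps2e$. By Theorem \ref{mono},
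\[
\psi^{-1}t\,\dv(\psi J_\eps)=\DD J+\eps\,J\cdot e-\frac\eps2(sr\sigma+\kappa+\eps)\le-\frac\kappa2\,\Xi^2-\frac\eps2+C\eps\,\Xi .
\]
For every small $\eps$, this is at most $-c_\eps(1+\Xi^2)$ with $c_\eps>0$. Since $|J_\eps|\le C(1+\Xi)$ and the critical points of $v$ are isolated, Lemma \ref{crit} gives $(M_{s_p,\kappa+\eps})$.

We have $\kappa-1=-s_p$, and $s_p<\bar s$ for $p$ close to $2$. So Lemma \ref{transfer} and \eqref{repl} yield
\[
\int_\Omega\Big(\frac ud\Big)^{s_p}d^{\,2\eps}\le C_\eps\Big(\inf_\Omega\frac ud\Big)^{s_p}.
\]
As $\eps$ is arbitrarily small, H\"older's inequality gives \eqref{I1} for every exponent below $s_p$. The case $p=2$ is contained in Part 1.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}, 2)}]
We use functions of $(x_1,t)$ only. If $p<2$, the planar kernel shows that \eqref{I1} fails for $s=s_p<1$.

Let $p>2$. By Wolff's lemma (\cite{Wo}, see also \cite{ALV,LMW}), there is a bounded Lipschitz function $\Phi$ on the closed half-plane, $p$-harmonic inside and $1$-periodic in $x$, such that $\Phi\to0$ as $t\to\infty$ and $\int_0^1\Phi(x,0)\,dx>0$. We may assume $|\Phi|\le1/2$. Let $f=1+\Phi(\cdot,0)$, denote its mean by $1+4\eta$, and fix $T$ with $\Phi(\cdot,T)\le\eta/2$. For an integer $L\ge2$ set
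\[
g_0=1,\qquad g_n(x)=\prod_{j=0}^{n-1}f(L^jx).
\]

\step{1}{If $L$ is large, the following holds for all $n\ge1$. If $u\ge0$ is bounded and continuous on $\overline{\R^2_+}$, $p$-harmonic inside, and $u(\cdot,0)\le g_n$, then $u(\cdot,TL^{1-n})\le(1+\eta)g_{n-1}$.}
Suppose that this fails along a sequence $L\to\infty$. We dilate by $L^{n-1}$, translate by an integer and normalize. This gives bounded solutions $w_L\ge0$ and points $x_L\in[0,1]$ such that
\[
w_L(x_L,T)>1+\eta,\qquad w_L(\cdot,0)\le fG_L,\qquad G_L(x_L)=1,
\]
\[
\Big|\log\frac{G_L(x)}{G_L(x')}\Big|\le\sum_{j\ge1}\min\big\{\log3,\ CL^{-j}|x-x'|\big\}.
\]
Thus $G_L\to1$ locally uniformly, and $G_L(x)\le C(1+|x-x'|)^{\alpha_L}G_L(x')$ with $\alpha_L=\log3/\log L$.

In the plane, $|z|^\alpha$ is $p$-superharmonic away from $0$ for $0<\alpha\le\alpha_*=(p-2)/(p-1)$. By comparison, for large $L$ and all $x'$,
\[
w_L(z)\le C|z+e|^{\alpha_L},\qquad w_L(z)\le G_L(x')\big(f(x')+C|z-(x',0)|^{\alpha_*}\big).
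\]
So a subsequence converges locally uniformly in $\R^2_+$ to a bounded $p$-harmonic function $w$ with $w(x,t)\le f(x)+Ct^{\alpha_*}$.

For $\eps>0$, the function $\zeta=(w-1-\Phi-\eps)^+$ vanishes in a strip $\{t<t_\eps\}$. Outside this strip $m=(|\nabla w|+|\nabla\Phi|)^{p-2}$ is bounded. Testing the equations for $w$ and $\Phi$ with $\zeta\chi^2$, where $\chi\in\mathcal C^\infty_c(\R^2)$, we get
\[
\int m\,\chi^2|\nabla\zeta|^2\le C\int m\,\zeta^2|\nabla\chi|^2\le C_\eps\int|\nabla\chi|^2 .
\]
Logarithmic cut-off functions give $\zeta\equiv0$. Hence $w\le1+\Phi$, which contradicts $w_L(x_L,T)>1+\eta$.

\step{2}{Conclusion.}
On a period of $f(L^{n-1}x)$, the oscillation of $\log g_{n-1}$ is at most $C/L$. We can therefore fix $L$ such that Step 1 holds and $\int_0^1g_n\ge(1+3\eta)^n$ for all $n$. Let $u_n$ be a bounded positive $p$-harmonic extension of $g_n$. Applying Step 1 $n$ times, we get $u_n\le(1+\eta)^n$ at some height in $[T,2T]$. So $u_n(e)\le C(1+\eta)^n$.

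On the other hand, $\log g_n$ is $CL^n$-Lipschitz. By comparison with a rescaled fixed solution, $u_n(x,t)\ge c\,g_n(x)$ for $t<L^{-n}$. As $g_n\le2^n$, for $s<1$ we obtain
\[
\int_0^1\!\!\int_0^1\Big(\frac{u_n}t\Big)^sdx\,dt\ge c\,(2L)^{-n(1-s)}(1+3\eta)^n .
\]
For $s$ close to $1$ this is not $O(u_n(e)^s)$. After a fixed dilation, which places the unit cube against the flat face, the functions $u_n$ violate \eqref{I1}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
1) The necessity of $s<N/\beta$ is Lemma \ref{nec}. As $p\to2$ we have $s_0\to1$ and $N/\beta\to N/(N-1)$. So $s_0<N/\beta<\bar s$ for $p$ close to $2$, and Theorem \ref{T3} with $\lambda=0$ applies to every $s\in[s_0,N/\beta)$. Smaller exponents follow from H\"older's inequality. If $p=N=3$, then $s_0=3=N/\beta$. Theorem \ref{T3} bounds $\|d^\lambda u\|_{L^3}$ for all $\lambda>0$, and H\"older's inequality gives \eqref{I2} for $s<3$.

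2) By Lemma \ref{means}, $(M_{q,b})$ holds with $b=2(p-2)<1$. We conclude by Lemma \ref{transfer} with $b'=1$ and \eqref{repl}. The fundamental solution shows that \eqref{I2} fails for $s=\bar s$ when $p<N$, and $\bar s\to p-1$ as $N\to\infty$.

3) By Lemma \ref{K2}, the planar kernel, viewed as a function of $(x_1,t)$, is not in $L^s(\Omega)$ for $s=2(1-\kappa)/(1+\kappa)$. This number is less than $6$ for all $p$, and equals $1+\sqrt{13}<5$ for $p=5$. So it is less than $N/\beta=N$ when $p=N\ge5$.
\end{proof}

\end{document}
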